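\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\AAA}{\mathcal{A}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Ergodic measures and loops]{A short proof of the bound on ergodic measures under the regular bispecial condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an infinite transitive subshift that satisfies the regular bispecial condition, and let $K$ be the eventual value of $p(n+1)-p(n)$, where $p$ counts the words of each length. Damron and Fickenscher proved that $X$ carries at most $\frac{K+1}{2}$ ergodic measures. We give a short, self-contained proof of their theorem. In one well-chosen Rauzy graph, each ergodic measure dominates the others along some loop. The measures and their loops are then linearly independent in the space of flows on that graph, which has dimension $K+1$.
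\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a finite alphabet $\AAA$, write $\NN=\{1,2,\dots\}$, and let $S$ be the map on $\AAA^\NN$ that deletes the first letter of a sequence. By a \emph{subshift} we mean a non-empty set $X\subseteq\AAA^\NN$, closed in the product topology, with $SX=X$. The finite words appearing in elements of $X$ make up its \emph{language} $\LLL$, and the \emph{complexity} $p(n)$ is the number of these words that have length $n$. We write $\EEE(X,S)$ for the set of ergodic $S$-invariant Borel probability measures on $X$.

Slow growth of $p$ limits the size of $\EEE(X,S)$. Boshernitzan \cite{Bosh} showed that a minimal subshift with $\liminf p(n)/n<\infty$ has finitely many ergodic measures, and gave explicit bounds. Cyr and Kra \cite{CK} showed that those bounds cannot be improved in general, and extended them to generic measures.

Better bounds hold for interval exchange transformations. By theorems of Katok \cite{Katok} and Veech \cite{Veech}, a minimal exchange of $d$ intervals has at most $d/2$ ergodic measures. Its coding typically satisfies $p(n+1)-p(n)=d-1$, and for $d\geq 3$ Boshernitzan's method then gives only $d-2$. The factor $1/2$ comes from the intersection form of a surface, for which the invariant measures span an isotropic subspace. This gap prompted the following problem.

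\begin{ques}[Boshernitzan \cite{Bosh}]
Does the Katok--Veech bound $d/2$ have a proof based on the combinatorics of the coding?
\end{ques}

Damron and Fickenscher first obtained the bound $K-2$ for minimal subshifts in which $p(n+1)-p(n)$ is eventually a constant $K\geq4$ \cite{DF1}. They then settled the question in \cite{DF2}, using the \emph{regular bispecial condition (RBC)}, which we recall in Definition \ref{DEF_RBC}. This condition makes $p(n+1)-p(n)$ eventually equal to a constant $K$, the \emph{growth constant}. It holds with $K=d-1$ for codings of interval exchanges that satisfy Keane's condition \cite{FZ}. For transitive subshifts it is equivalent to being eventually dendric in the sense of Dolce and Perrin \cite{DP}; see \cite[Section 2]{DF2}.

Our purpose is to give a simpler proof of their result.

\begin{thm}[Main Theorem; Damron and Fickenscher \cite{DF2}]\label{THM_MAIN}
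If a transitive subshift $(X,S)$ satisfies RBC and has growth constant $K\geq1$, then
$$|\EEE(X,S)|\leq\frac{K+1}{2}.$$
\end{thm}

The requirement $K\geq 1$ says only that $X$ is infinite. When $K=0$, the subshift is one periodic orbit and has one invariant measure, so this case must be left out. The proof in \cite{DF2} likewise assumes that the language is aperiodic.

The argument of \cite{DF2}, the only earlier proof that we know of, colors limits of special Rauzy graphs by means of upper densities. It estimates the densities of ``exit words,'' follows colored loops through itineraries of local moves, and finally proves that an auxiliary graph is connected. From that work we keep the idea of attaching a loop to each measure and following the loop as the word length grows. The rest is replaced by a dimension count. Given $E$ ergodic measures, we find a single Rauzy graph with $E$ disjoint loops, one dominated by each measure, and prove:
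\begin{center}
\emph{the $E$ measures and the $E$ loops are linearly independent as flows.}
\end{center}
The space of flows has dimension $K+1$, so $2E\leq K+1$.

Some of the ingredients have precedents. Viewing measures as flows on Rauzy graphs is classical; see \cite{Andrieu} for a recent account of the linear algebra. Disjoint subgraphs are also assigned to ergodic measures by Namazi, Pettet and Reynolds \cite{NPR}, in the setting of free groups. The integrality step in Lemma \ref{LEM_RIGID} is a form of an observation that Berth\'e and Cecchi Bernales \cite{BC} used for dendric words: values on the two-sided extensions of a word are integer combinations of values on its one-sided extensions. Related linear algebra gives the bound $d-1$ for primitive unimodular proper $S$-adic subshifts on $d$ letters \cite{BCDLPP}. None of these results is assumed below. The only fact we take from ergodic theory is that distinct ergodic measures are mutually singular \cite[Theorem 6.10]{Walters}.

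\subsection{Outline of paper}

Section \ref{SEC_DEF} sets up languages, measures and flows. Section \ref{SEC_PER} contains the two consequences of RBC that we need: $X$ has no periodic point, and a signed measure that is carried by a loop and is not too negative would produce one. Section \ref{SEC_LOOPS} finds the loops, using only the linear growth of $p$. Section \ref{SEC_PROOF} combines these statements to prove Theorem \ref{THM_MAIN}, and Section \ref{SEC_FUTURE} lists some questions that the method leaves unanswered.

\section{Definitions}\label{SEC_DEF}

\subsection{Languages and Special Words}

For a word or sequence $y$, put $y_{[i,j]}=y_iy_{i+1}\cdots y_j$. Words of this form are the \emph{subwords} of $y$. The length of a word $w$ is $|w|$, and $\LLL_n=\{w\in\LLL:|w|=n\}$. The symbols $a,b$ always denote letters.

The subshift $X$ is \emph{transitive} if, for any non-empty open $U,V\subseteq X$, some $S^nU$ with $n\in\NN$ meets $V$. We use this in its standard equivalent form:
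\begin{equation}\label{EQ_REC}
\text{for all $u,v\in\LLL$ there is a word $w$ with $uwv\in\LLL$.}
\end{equation}

A word $w$ is \emph{left special} if $aw\in\LLL$ for at least two letters $a$, and \emph{right special} if $wb\in\LLL$ for at least two letters $b$. If it is both, it is \emph{bispecial}.

\begin{defn}\label{DEF_RBC}
A bispecial word $w$ is \emph{regular} if exactly one word $aw$ is right special and exactly one word $wb$ is left special. The subshift satisfies \emph{RBC} if there is $n_0\in\NN$ such that every bispecial word of length at least $n_0$ is regular.
\end{defn}

If $w\in\LLL$ is not left special, then only one word $aw$ lies in $\LLL$, and no word $wb$ is left special. The symmetric statement holds if $w$ is not right special. Hence RBC gives, for every $w\in\LLL$ with $|w|\geq n_0$,
\begin{equation}\label{EQ_RBC}
\text{at most one $aw$ is right special, and at most one $wb$ is left special.}
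\end{equation}

To see that the growth constant exists, let $\ell(w)\geq1$ be the number of letters $a$ with $aw\in\LLL$. Then $p(n+1)-p(n)=\sum_{w\in\LLL_n}(\ell(w)-1)$. Since $\ell(wb)\leq\ell(w)$, condition \eqref{EQ_RBC} shows that this non-negative integer is non-increasing for $n\geq n_0$. It is therefore eventually a constant $K$.

From now on $X$ is as in Theorem \ref{THM_MAIN}, and $n_0$ is enlarged so that $p(n+1)-p(n)=K$ for all $n\geq n_0$.

\subsection{Measures of Words}

A \emph{signed measure} will mean a real linear combination $\sigma$ of $S$-invariant probability measures on $X$. We abbreviate $\sigma(\{x\in X:x_{[1,|w|]}=w\})$ to $\sigma(w)$, so that $\sigma(w)=0$ for $w\notin\LLL$. Invariance and additivity give
\begin{equation}\label{EQ_KIRCH}
\sum_{a\in\AAA}\sigma(aw)=\sigma(w)=\sum_{b\in\AAA}\sigma(wb).
\end{equation}
In particular, if $\sigma$ is non-negative and $w$ is a subword of $v$, then $\sigma(v)\leq\sigma(w)$.

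\subsection{Rauzy Graphs and Flows}

The \emph{Rauzy graph} $\Gamma_n$ has vertex set $\LLL_n$ and edge set $\LLL_{n+1}$, the edge $e$ being directed from $e_{[1,n]}$ to $e_{[2,n+1]}$. It is connected by \eqref{EQ_REC}. A \emph{loop} is a directed circuit with at least one edge and no repeated vertex. Going around a loop $C$ in $\Gamma_n$ forever spells a periodic sequence $y\in\AAA^\ZZ$. The words $y_{[i,i+n-1]}$ and $y_{[i,i+n]}$, $i\in\ZZ$, are the successive vertices and edges of $C$. Longer subwords of $y$ need not belong to $\LLL$.

A \emph{flow} on $\Gamma_n$ is a real function on the edges whose incoming and outgoing sums agree at each vertex. By \eqref{EQ_KIRCH}, every signed measure restricts to a flow. The indicator function $\mathbf{1}_C$ of the edges of a loop $C$ is also a flow.

\begin{lemm}\label{LEM_DIM}
For $n\geq n_0$, the flows on $\Gamma_n$ form a vector space of dimension $K+1$.
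\end{lemm}

\begin{proof}
There are $p(n+1)$ unknowns and $p(n)$ equations, one per vertex. A linear combination of the equations is trivial exactly when its coefficients agree at the two ends of every edge. As $\Gamma_n$ is connected, this means that the coefficients are constant. So the system has rank $p(n)-1$, and the dimension is $p(n+1)-p(n)+1$.
\end{proof}

\section{Periodic Words}\label{SEC_PER}

The first lemma also follows from the minimality of $X$, which is deduced in \cite{DF2} from work of Dolce and Perrin. A direct argument is short.

\begin{lemm}\label{LEM_APER}
$X$ contains no periodic point.
\end{lemm}

\begin{proof}
Suppose that $y\in\AAA^\ZZ$ has period $q$ and that all its subwords lie in $\LLL$. Since $K\geq1$, the function $p$ is unbounded, so some $v\in\LLL$ is not a subword of $y$. By \eqref{EQ_REC}, for every $m$ the language contains a word of the form $v\cdots y_{[1,m]}\cdots v$. Within it, extend the middle block in both directions for as long as it agrees with $y$. The extension cannot cover either copy of $v$. We thus obtain arbitrarily long words
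$$a\,y_{[i,j]}\,b\in\LLL\qquad\text{with } a\neq y_{i-1}\text{ and } b\neq y_{j+1}.$$

Choose two of them, $aub$ and $au'b$, that have the same values of $a$, $b$, $i\bmod q$ and $j\bmod q$, and satisfy $n_0\leq|u|<|u'|$. Put $a'=y_{i-1}$ and $b'=y_{j+1}$. Then $u'$ starts with $ub'$ and ends with $a'u$, so $aub'$ and $a'ub$ lie in $\LLL$. So do $aub$ and the subword $a'ub'$ of $y$. Thus $au$ and $a'u$ are both right special, contrary to \eqref{EQ_RBC}.
\end{proof}

The second lemma is the combinatorial core of the proof.

\begin{lemm}\label{LEM_RIGID}
Let $C$ be a loop in $\Gamma_n$ with $n\geq n_0$, and let $t>0$. No signed measure $\sigma$ has both of the following properties.
\begin{enumerate}
\item $\sigma$ equals $t$ on the edges of $C$, and equals $0$ on every other edge of $\Gamma_n$ that starts or ends at a vertex of $C$.
\item $\sigma(v)>-t$ for every word $v$ that has a vertex of $C$ as a subword.
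\end{enumerate}
\end{lemm}

\begin{proof}
Suppose that $\sigma$ has both properties, and rescale so that $t=1$. Let $y$ be the periodic sequence spelled by $C$. We show by induction on $|w|\geq n$ that every subword $w=y_{[i,j]}$ satisfies
\begin{equation}\label{EQ_IND}
\sigma(aw)=\begin{cases}1,&a=y_{i-1},\\0,&\text{otherwise,}\end{cases}
\qquad
\sigma(wb)=\begin{cases}1,&b=y_{j+1},\\0,&\text{otherwise.}\end{cases}
\end{equation}
For $|w|=n$ this is property (1), because exactly one edge of $C$ enters $w$ and exactly one leaves it.

Assume \eqref{EQ_IND} for all subwords of length $m\geq n$, and let $w=y_{[i,j]}$ be one of them. Then $\sigma(w)=1$, so $w\in\LLL$. Consider the matrix
$$M=\big(\sigma(awb)\big)_{a,b\in\AAA}.$$
By \eqref{EQ_KIRCH}, its row sums are the numbers $\sigma(aw)$, its column sums are the numbers $\sigma(wb)$, and its entries add up to $1$.

By \eqref{EQ_RBC}, there are a row and a column such that every other row and every other column has at most one non-zero entry. So each entry of $M$, with one possible exception, is zero or equals a row or column sum. These entries are integers by \eqref{EQ_IND}. Since the total is $1$, the exceptional entry is an integer too.

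By property (2), all entries exceed $-1$, so they are non-negative integers. Hence one entry equals $1$ and the rest vanish. The row and column sums place this entry at $(y_{i-1},y_{j+1})$. Column $y_{j+1}$ of $M$ now gives the first formula of \eqref{EQ_IND} for $y_{[i,j+1]}$, and row $y_{i-1}$ gives the second formula for $y_{[i-1,j]}$. As $i$ was arbitrary, \eqref{EQ_IND} holds for length $m+1$.

It follows that every subword of $y$ lies in $\LLL$. Since $X$ is closed, it contains the periodic point $y_1y_2\cdots$, contradicting Lemma \ref{LEM_APER}.
\end{proof}

\section{From measures to loops}\label{SEC_LOOPS}

Let $\nu$ be an invariant probability measure and $\rho$ a finite non-negative invariant measure on $X$. We look for a loop on which $\nu>2\rho$. Define
$$f(w)=\max\{0,\ \nu(w)-2\rho(w)\},$$
and write $f(U)=\sum_{w\in U}f(w)$ for a finite set $U$ of words. Taking positive parts in \eqref{EQ_KIRCH} gives
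\begin{equation}\label{EQ_SUB}
f(w)\leq\sum_{a\in\AAA}f(aw)\qquad\text{and}\qquad f(w)\leq\sum_{b\in\AAA}f(wb).
\end{equation}
Therefore $f(\LLL_n)$ is non-decreasing in $n$, and it is at most $1$ because $f\leq\nu$. Its increments $\Delta(n)=f(\LLL_{n+1})-f(\LLL_n)$ thus satisfy
\begin{equation}\label{EQ_SUM}
\Delta(n)\geq0\qquad\text{and}\qquad\sum_{n\in\NN}\Delta(n)\leq1.
\end{equation}

\begin{lemm}\label{LEM_CUT}
If $w\in\LLL_n$ and $f(w)>\Delta(n)$, then $w$ lies on a loop in $\Gamma_n$ at each vertex of which $f$ is positive.
\end{lemm}

\begin{proof}
For $V\subseteq\LLL_n$, let $\mathrm{Out}(V)$ and $\mathrm{In}(V)$ be the sets of all edges that start in $V$ and that end in $V$, respectively. By \eqref{EQ_SUB}, we have $f(V)\leq f(\mathrm{Out}(V))$ and
$$f(\mathrm{In}(V))=f(\LLL_{n+1})-f(\mathrm{In}(\LLL_n\setminus V))\leq f(\LLL_{n+1})-f(\LLL_n\setminus V)=f(V)+\Delta(n).$$

Let $Z$ be the set of vertices where $f=0$, and note that $w\notin Z$. Let $U$ consist of $w$ and all vertices that can be reached from $w$ by a directed path avoiding $Z$. If some edge leads from $U$ to $w$, then there is a closed directed path through $w$ avoiding $Z$, and a shortest one is the required loop. Otherwise every edge that starts in $U$ ends in $V=(U\setminus\{w\})\cup Z$. In that case
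$$f(U)\leq f(\mathrm{Out}(U))\leq f(\mathrm{In}(V))\leq f(V)+\Delta(n)=f(U)-f(w)+\Delta(n),$$
which contradicts $f(w)>\Delta(n)$.
\end{proof}

The divergence of the harmonic series lets us apply this lemma to several measures in the same graph.

\begin{prop}\label{PROP_LOOPS}
Let $\nu_1,\dots,\nu_E\in\EEE(X,S)$ be distinct, and put $\rho_i=\sum_{j\neq i}\nu_j$. There exist $n\geq n_0$ and pairwise vertex-disjoint loops $C_1,\dots,C_E$ in $\Gamma_n$ such that
\begin{equation}\label{EQ_DOM}
\nu_i(w)>2\rho_i(w)\quad\text{for every $i$ and every vertex $w$ of $C_i$.}
\end{equation}
\end{prop}

\begin{proof}
Let $f_i$ and $\Delta_i$ be the functions defined above for the pair $(\nu_i,\rho_i)$. If $f_i$ vanished identically, then $\nu_i\leq2\rho_i$ would hold on cylinder sets and hence on all Borel sets. This is impossible, as $\nu_i$ and $\rho_i$ are mutually singular. Since $f_i(\LLL_n)$ is non-decreasing, there is $\delta>0$ such that $f_i(\LLL_n)\geq\delta$ for all $i$ and all large $n$.

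The series $\sum_n\delta/p(n)$ diverges because $p(n)=O(n)$, while $\sum_n\sum_i\Delta_i(n)$ converges by \eqref{EQ_SUM}. So there are arbitrarily large $n$ with
$$\sum_{i=1}^E\Delta_i(n)<\frac{\delta}{p(n)}.$$
Fix such an $n\geq n_0$, large enough that $f_i(\LLL_n)\geq\delta$ for all $i$. For each $i$, one of the $p(n)$ vertices $w$ satisfies $f_i(w)\geq\delta/p(n)>\Delta_i(n)$. Lemma \ref{LEM_CUT} then provides a loop $C_i$ satisfying \eqref{EQ_DOM}.

A vertex $w$ shared by $C_i$ and $C_j$, with $i\neq j$, would satisfy both $\nu_i(w)>\nu_j(w)$ and $\nu_j(w)>\nu_i(w)$. Hence the loops are vertex-disjoint.
\end{proof}

\section{From loops to the bound}\label{SEC_PROOF}

\begin{proof}[Proof of Theorem \ref{THM_MAIN}]
Take any finite list $\nu_1,\dots,\nu_E$ of distinct ergodic measures, and let $n$, $\rho_i$ and $C_i$ be as in Proposition \ref{PROP_LOOPS}. By Lemma \ref{LEM_DIM}, it is enough to show that the $2E$ flows
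$$\nu_1,\dots,\nu_E,\ \mathbf{1}_{C_1},\dots,\mathbf{1}_{C_E}$$
on $\Gamma_n$ are linearly independent. Suppose that there is a non-trivial relation
\begin{equation}\label{EQ_REL}
\sum_{i=1}^E\alpha_i\nu_i(e)=\sum_{i=1}^E\beta_i\mathbf{1}_{C_i}(e)\qquad\text{for all }e\in\LLL_{n+1}.
\end{equation}
The loops are disjoint, so the $\alpha_i$ are not all zero. After renumbering and rescaling, we may assume that $\alpha_1=1$ and $|\alpha_i|\leq1$ for all $i$. The signed measure $\sigma=\sum_i\alpha_i\nu_i$ then satisfies $\sigma\geq\nu_1-\rho_1$ on all words.

We apply Lemma \ref{LEM_RIGID} with $C=C_1$ and $t=\beta_1$. Since the loops are vertex-disjoint, \eqref{EQ_REL} gives property (1) of that lemma. In particular, $\sigma(w)=t$ for each vertex $w$ of $C_1$, and so \eqref{EQ_DOM} yields
$$t=\sigma(w)\geq\nu_1(w)-\rho_1(w)>\rho_1(w)\geq0.$$
Thus $t>0$. Moreover, every word $v$ that has such a vertex $w$ as a subword satisfies
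$$\sigma(v)\geq-\rho_1(v)\geq-\rho_1(w)>-t,$$
which is property (2). This contradicts Lemma \ref{LEM_RIGID}. Therefore $2E\leq K+1$.
\end{proof}

\begin{rema}
Transitivity was used only in Lemmas \ref{LEM_DIM} and \ref{LEM_APER}, and it cannot be omitted. The subshift $\{0^k1^\infty:k\geq0\}\cup\{0^\infty\}$ has $p(n)=n+1$ and no non-empty bispecial word, yet it carries two ergodic measures.
\end{rema}

\section{Future Work}\label{SEC_FUTURE}

Damron and Fickenscher \cite{DF2} close with three questions, which the argument above does not answer.

The first asks for a combinatorial proof of the sharper bound, given by the genus, for interval exchanges. In the present approach, one would like to prove the independence of Section \ref{SEC_PROOF} modulo the kernel of the intersection form.

The second asks whether RBC may be weakened to eventually constant growth. Lemma \ref{LEM_DIM} and Proposition \ref{PROP_LOOPS} hold under that weaker assumption, so only Section \ref{SEC_PER} would need to be replaced.

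The third concerns generic measures, for which bounds are given in \cite{CK} and \cite{Masur}. Distinct generic measures need not be mutually singular, so Proposition \ref{PROP_LOOPS} does not apply to them.

\begin{thebibliography}{99}

\bibitem{Andrieu}
M.~Andrieu, \emph{Infinite words with very low factor complexity: an introduction to combinatorics on words}, arXiv:2603.07816 (2026).

\bibitem{BC}
V.~Berth\'e and P.~Cecchi Bernales, \emph{Balancedness and coboundaries in symbolic systems}, Theoret. Comput. Sci. \textbf{777} (2019), 93--110.

\bibitem{BCDLPP}
V.~Berth\'e, P.~Cecchi Bernales, F.~Durand, J.~Leroy, D.~Perrin and S.~Petite, \emph{On the dimension group of unimodular $S$-adic subshifts}, Monatsh. Math. \textbf{194} (2021), 687--717.

\bibitem{Bosh}
M.~Boshernitzan, \emph{A unique ergodicity of minimal symbolic flows with linear block growth}, J. Analyse Math. \textbf{44} (1984/85), 77--96.

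\bibitem{CK}
V.~Cyr and B.~Kra, \emph{Counting generic measures for a subshift of linear growth}, J. Eur. Math. Soc. \textbf{21} (2019), 355--380.

\bibitem{DF1}
M.~Damron and J.~Fickenscher, \emph{On the number of ergodic measures for minimal shifts with eventually constant complexity growth}, Ergodic Theory Dynam. Systems \textbf{37} (2017), 2099--2130.

\bibitem{DF2}
M.~Damron and J.~Fickenscher, \emph{The number of ergodic measures for transitive subshifts under the regular bispecial condition}, Ergodic Theory Dynam. Systems \textbf{42} (2022), 86--140; arXiv:1902.04619.

\bibitem{DP}
F.~Dolce and D.~Perrin, \emph{Eventually dendric shift spaces}, Ergodic Theory Dynam. Systems \textbf{41} (2021), 2023--2048.

\bibitem{FZ}
S.~Ferenczi and L.~Q.~Zamboni, \emph{Languages of $k$-interval exchange transformations}, Bull. Lond. Math. Soc. \textbf{40} (2008), 705--714.

\bibitem{Katok}
A.~B.~Katok, \emph{Invariant measures of flows on orientable surfaces}, Dokl. Akad. Nauk SSSR \textbf{211} (1973), 775--778.

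\bibitem{Masur}
H.~Masur, \emph{Generic measures for translation surface flows}, arXiv:2002.09416 (2020).

\bibitem{NPR}
H.~Namazi, A.~Pettet and P.~Reynolds, \emph{Ergodic decompositions for folding and unfolding paths in Outer space}, arXiv:1410.8870 (2014).

\bibitem{Veech}
W.~A.~Veech, \emph{Interval exchange transformations}, J. Analyse Math. \textbf{33} (1978), 222--272.

\bibitem{Walters}
P.~Walters, \emph{An Introduction to Ergodic Theory}, Graduate Texts in Mathematics, vol.~79, Springer, 1982.

\end{thebibliography}

\end{document}
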